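\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}

\title[Transversely isotropic media from $qP$ travel times]{Recovery of a Transversely Isotropic Medium and Its Axis from $qP$ Travel Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
We study travel time tomography for transversely isotropic elastic media when the axis of isotropy is unknown and only the fastest wave is observed. Near a strictly convex boundary point at which the axis is tilted, we show that the $qP$ travel times determine the axis together with all four parameters in the $qP$ wave speed. A convex foliation gives a global result. The axis may be generic, or normal to a generic or real analytic family of layers. The proof rests on a Carleman estimate for the linearized problem, which is degenerate both along and across the axis.
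\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the determination of a transversely isotropic elastic medium from the travel times of waves between boundary points. De Hoop, Uhlmann and Vasy \cite{HUV} and Zou \cite{Z1,Z2} brought the methods of \cite{UV,SUV} to this problem. In their results the axis of isotropy is given, or is found beforehand from shear waves, and some of the parameters governing the compressional wave are assumed known or related to the others. We show that the first arrivals alone determine the axis and all of these parameters at once.

A transversely isotropic medium is described by a unit vector field $n$, the axis, defined up to sign, and five density-normalized moduli. As in \cite{HUV,Z2} we take these to be $a_{11}$, $a_{33}$, $a_{55}$, $a_{66}$ and
\[E^2=(a_{11}-a_{55})(a_{33}-a_{55})-(a_{13}+a_{55})^2,\]
which may have either sign. All media are smooth near the closure of a smooth bounded domain $\Omega\subset\R^3$, have positive definite elasticity tensor, and satisfy $a_{11},a_{33}>a_{55}$ and $a_{13}+a_{55}\ne0$. We identify vectors and covectors by the Euclidean metric. For a covector $\xi$ at a point $z$, put
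\[s=n\cdot\xi,\qquad \xi'=\xi-sn,\qquad p=\xi'\cdot\xi',\qquad q=s^2.\]
The $qP$ waves travel along the Hamilton trajectories, or rays, of
\[G=\tfrac12\Big((a_{11}+a_{55})p+(a_{33}+a_{55})q+\sqrt{((a_{11}-a_{55})p+(a_{33}-a_{55})q)^2-4E^2pq}\Big).\]
This is the largest eigenvalue of the Christoffel matrix. It is smooth for $\xi\ne0$ and, being a maximum of positive definite quadratic forms, strongly convex in $\xi$. It depends on $n$ and on $a=(a_{11},a_{33},a_{55},E^2)$, that is, on six functions.

A level set of a function $\phi$ is \emph{strictly convex} if $H_G\phi=0$ implies $H_G^2\phi>0$ on it. For $\partial\Omega$ we take $\phi=-\rho$, with $\rho$ a boundary defining function. Two points close to a strictly convex boundary point are joined by a unique short ray, which is minimizing; its travel time is denoted $d(z,z')$. The \emph{lens data} assign to each inward covector with $G=1$ its exit time and exit covector. We call the axis \emph{oblique} to a surface if it is neither tangent nor normal to it.

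Two more conditions will be used. Choose a local orthonormal frame $e_1,e_2,n$ and set
\[Z=\tfrac12(e_1-ie_2),\qquad T=n\cdot\nabla,\qquad \beta=Z\cdot\nabla_Zn.\]
The function $\beta$ is the shear of the axis field. If $n$ is normal to a family of layers, $\beta$ is their trace-free second fundamental form.

\begin{definition}
The medium is \emph{anelliptic} at a point if there
\[E^2\notin\big\{0,\ -a_{55}(a_{11}-a_{55}),\ -a_{55}(\sqrt{a_{11}}\pm\sqrt{a_{33}})^2\big\}.\]
The axis is \emph{regular} at $z_0$ if either
\begin{enumerate}
\item[(i)] the plane field $n^\perp$ is bracket generating at $z_0$, or
\item[(ii)] near $z_0$, $n^\perp$ is integrable and $Z^{J+1}\beta$ is a $C^\infty$ combination of $\beta,Z\beta,\dots,Z^J\beta$ for some $J$.
\end{enumerate}
\end{definition}

Every medium with $E^2>0$ is anelliptic. By jet transversality, (i) holds at all points of $\overline\Omega$ for an open dense set of axis fields. Condition (ii) holds for all real analytic layers, since the ring of analytic germs is Noetherian; this includes constant axes. It also holds at all points for generic smooth layers, since $\beta=Z\beta=0$ is a condition of codimension four. The moduli are never assumed analytic.

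\begin{theorem}[Local recovery of the axis and all $qP$ parameters]\label{thm-local}
Let $(a,n)$ and $(\tilde a,\tilde n)$ be two media which agree at a point $z_0\in\partial\Omega$, and let $\partial\Omega$ be strictly convex at $z_0$ for both. Suppose that at $z_0$ the first medium is anelliptic and its axis is regular and oblique to $\partial\Omega$. If $d=\tilde d$ for pairs of boundary points near $z_0$, then $\tilde a=a$ and $\tilde n=\pm n$ near $z_0$ in $\overline\Omega$.
\end{theorem}

The second axis is arbitrary, and no relation among the parameters is assumed. Agreement at the one point $z_0$ is imposed because, to leading order, short travel times do not distinguish the axis from its mirror image in the tangent plane. Some anellipticity is necessary: if $E^2\equiv0$ then $G=a_{11}p+a_{33}q$ does not involve $a_{55}$.

\begin{theorem}[Global recovery]\label{thm-global}
Let two media agree on $\partial\Omega$, and let $\partial\Omega$ be strictly convex for both. Suppose that the first is anelliptic with regular axis on $\overline\Omega$, and that its axis is oblique to $\partial\Omega$ on a dense subset of $\partial\Omega$. Suppose also that there is a function $\phi$ with $d\phi\ne0$ on $\overline\Omega$ whose level sets are strictly convex for the first medium and oblique to its axis. If the $qP$ lens data agree, then $\tilde a=a$ and $\tilde n=\pm n$ in $\Omega$.
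\end{theorem}

For example, for a nearly homogeneous medium in a ball one can take $\phi=|z-z_*|^2$, with $z_*$ far away in a direction oblique to the axis. The remaining modulus $a_{66}$ does not appear in $G$, and needs a second wave.

\begin{cor}\label{cor-sh}
In Theorem \ref{thm-local}, suppose also that $a_{66}(z_0)=\tilde a_{66}(z_0)$, that $\partial\Omega$ is strictly convex at $z_0$ for the $qSH$ rays of both media, and that the local $qSH$ travel times agree. Then the axis and all five parameters agree near $z_0$.
\end{cor}

We do not treat points where the axis is tangent or normal to the surface, and so Theorem \ref{thm-global} does not cover foliations by spheres. Nor do we treat irregular axes or the three exceptional negative values of $E^2$.

Let us compare with earlier work. In \cite{HUV} the axis is assumed normal to layers and is recovered from the $qSH$ wave, whose Hamiltonian is Riemannian. With the axis, $a_{55}$ and $a_{66}$ known, \cite{Z1} recovers one or two of $a_{11},a_{33},E^2$ when the differences have support of small width. The paper \cite{Z2} recovers one parameter near a convex boundary point, by constructing a calculus for the degenerate operators involved, under a condition on their subprincipal symbols. Problem 1 of \cite{Z1} asks whether the $qP$ and $qSV$ data determine the axis and the parameters together. Under the hypotheses above, the answer is yes for everything these two waves depend on, and $qSV$ data are not needed. The $qP$ rays are geodesics of a Finsler metric, but general Finsler metrics are far from being determined by such data \cite{ES}. See \cite{LZ} for uniqueness within a conformal class, and \cite{HILV} for the recovery of an elasticity tensor from its slowness surface at one point.

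Our strategy is as follows. We work with the true linearization, a weighted ray transform of a function $f$ with six components, in place of the pseudolinearization used in \cite{HUV,Z1,Z2}. The error is quadratic in $f$. We show that it can be removed by iteration once one has a Carleman estimate for the transform, even an estimate losing derivatives and powers of the large parameter. Absorbing a quadratic error by interpolation goes back to Stefanov and Uhlmann \cite{SU}. The use of rays tangent to a convex foliation, with an exponential weight, is due to Uhlmann and Vasy \cite{UV}, and our weight is that of \cite{V}.

The linearized problem fails to be elliptic at two kinds of frequencies. Perpendicular to the axis there is a simple real characteristic, caused by the unknown tilt. Parallel to the axis the symbol has rank one, and lower order terms involving the shear become as large as the principal ones. This is the degeneracy met in \cite{Z2}, now for a system and of higher order. We expand the data in harmonics about the axis, which gives infinitely many relations, and prove by an algebraic argument that they close up into a finite system.

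Section \ref{sec-geo} studies the slowness surface. Section \ref{sec-model} solves the algebraic problem along the axis. In Section \ref{sec-op} we build pseudodifferential operators from the data, and in Section \ref{sec-carl} we prove the Carleman estimate. The theorems above are proved in Section \ref{sec-rec}.

\section{Geometry of the slowness surface}\label{sec-geo}

From now on the first medium is anelliptic. The slowness surface $\mathcal S=\{G=1\}$ lies in the zero set of
\[P(p,q)=(a_{11}p+a_{33}q-1)(a_{55}(p+q)-1)+E^2pq=(G-1)(G_{qSV}-1),\]
where $G_{qSV}<G$ is obtained by changing the sign of the square root. Strong convexity gives $G_p,G_q>0$, so $P_p,P_q\ne0$ on $\mathcal S$. Fix a point $z$, and let $\mathcal Q$ be the complex conic $P=0$.

\begin{lemma}\label{lem-conic}
The conic $\mathcal Q$ is smooth, and meets each of $p=0$, $q=0$ and the line at infinity in two distinct points. Each of $P_p,P_q$ has two simple zeros on the affine part of $\mathcal Q$. We have $qP_q\ne0$ at the zeros of $P_p$, and $pqP_p\ne0$ at the zeros of $P_q$.
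\end{lemma}

\begin{proof}
The determinant of $\mathcal Q$ is a quadratic polynomial in $E^2$. Its roots are $E^2=0$ and the value at which $a_{13}+a_{55}=0$, where $P$ factors. The roots of $P(p,0)$ are $1/a_{11},1/a_{55}$, and those of $P(0,q)$ are $1/a_{33},1/a_{55}$. The quadratic part of $P$ is a square only if $E^2=-a_{55}(\sqrt{a_{11}}\pm\sqrt{a_{33}})^2$. Since the coefficients of $p^2$ and $q^2$ are nonzero, it follows that there are two tangent lines parallel to each coordinate axis, with finite points of contact. These points are the zeros of $P_p$ and $P_q$. Finally,
\[a_{11}P_q(a_{11}^{-1},0)=E^2-a_{33}(a_{11}-a_{55})<0,\qquad a_{55}P_q(a_{55}^{-1},0)=E^2+a_{55}(a_{11}-a_{55})\ne0.\qedhere\]
\end{proof}

Let $W_1,\dots,W_4$ be the derivatives of $P$ in the four parameters, as functions on $\mathcal Q$, and let $\mathcal W$ be their span.

\begin{lemma}\label{lem-ind}
The $W_i$ are linearly independent, and:
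\begin{enumerate}
\item[(a)] neither $qP_q$ nor $q(P_q-P_p)$ belongs to $\mathcal W$;
\item[(b)] if $W\in\mathcal W$ and $W+(P_q-P_p)(c_1qP_q/P_p+c_2pP_p/P_q)=0$ on $\mathcal Q$, then $W=0$ and $c_1=c_2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A polynomial of degree at most two with no constant term which vanishes on $\mathcal Q$ is zero. The coefficients of $P$ determine $a$ smoothly, because $a_{11},a_{33}\ne a_{55}$. Hence the $W_i$ are independent.

At $m_1=(a_{55}^{-1},0)$ and $m_2=(0,a_{55}^{-1})$, only $\partial P/\partial a_{55}$ is nonzero among the $W_i$. So an element of $\mathcal W$ vanishing at $m_1$ vanishes at $m_2$. The functions in (a) vanish at $m_1$, and at $m_2$ they equal $(a_{33}-a_{55})/a_{55}$ and $-E^2/a_{55}^2$. For (b), consider the poles at the zeros of $P_q$ and of $P_p$.
\end{proof}

On $\mathcal S$ we regard $p$ and $\varphi=(a_{11}^{-1}-p)/2$ as functions of $(z,s)$. Then $\varphi$ is even in $s$, with a nondegenerate minimum on the equator $s=0$, and $\varphi'=\partial_s\varphi=sP_q/P_p$. We parametrize rays by $X=(2G_p)^{-1}H_G$, so that the velocity is
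\[V(\xi)=\xi'+\varphi'n.\]
Put $r=\xi\cdot(e_1+ie_2)$, so that $\xi'=rZ+pr^{-1}\bar Z$.

\begin{lemma}\label{lem-X}
For functions $U(z,s)$ and $v(z)$ and $m\in\mathbb Z$ we have, away from $p=0$,
\[X(r^mUv)=r^mU\,(\varphi'T+rZ+pr^{-1}\bar Z)v+\Big(\beta r^{m+2}\partial_sU+\sum_{i=-3}^{1}r^{m+i}U_i\Big)v,\]
with $U_i=U_i(z,s)$ smooth.
\end{lemma}

\begin{proof}
By Hamilton's equations, $X\xi$ is affine in $\xi'$ with coefficients depending on $(z,s)$. Thus $Xs=X\xi\cdot n+\xi'\cdot\nabla_Vn$ and $Xr=2X\xi\cdot\bar Z+2\xi\cdot\nabla_V\bar Z$ are Laurent polynomials in $r$ with exponents between $-2$ and $2$. The coefficient of $r^2$ in $Xs$ is $\beta$.
\end{proof}

A variation of the medium is a vector $f=(g_1,\dots,g_4,\nu)$, where $g=\delta a$ and $\nu=\delta n\perp n$. Put $\nu_\pm=\nu\cdot(e_1\mp ie_2)$ and $Y=s(P_q-P_p)$. Since $\delta q=-\delta p=2s\,\xi\cdot\nu$, on $\mathcal S$ we have $\delta G=G_p\,wf$, where
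\begin{equation}\label{eq-w}
wf=P_p^{-1}\Big(\sum_iW_ig_i+2Y\xi\cdot\nu\Big)=P_p^{-1}\Big(\sum_iW_ig_i+Y(r\nu_++r^{-1}p\,\nu_-)\Big).
\end{equation}
The following proposition locates the characteristic set of the linearized problem.

\begin{prop}\label{prop-inj}
Let $\zeta\in\C^3$ with $\zeta'=\zeta-(\zeta\cdot n)n\ne0$. Let $\xi_0\in\mathcal S$ satisfy $p\ne0$ and $\zeta\cdot V(\xi_0)=0$. Let $\Gamma$ be the germ at $\xi_0$ of the complex curve $\zeta\cdot V=0$ in the complexification of $\mathcal S$.
\begin{enumerate}
\item[(a)] If $\zeta'\cdot\zeta'\ne0$, the functions $W_1,\dots,W_4$, $Y\varphi'$, $Y\xi\cdot(n\times\zeta)$ are linearly independent on $\Gamma$.
\item[(b)] If $\zeta\cdot n\ne0$ and $wf=0$ on $\Gamma$, then $f=0$.
\end{enumerate}
\end{prop}

\begin{proof}
By strong convexity the direction of $V$ is a local coordinate on $\mathcal S$, so $\Gamma$ is a smooth curve. On it,
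\begin{equation}\label{eq-curve}
\xi\cdot\zeta'=-(\zeta\cdot n)\varphi'.
\end{equation}
Given $(p,s)$ with $p\ne0$, this leaves finitely many $\xi'$. Hence $(p,q)$ sweeps out an open subset of $\mathcal Q$.

For (a), $y=\xi\cdot(n\times\zeta)$ satisfies $y^2=(\zeta'\cdot\zeta')p-(\zeta\cdot n)^2qP_q^2/P_p^2$. Also $Y\varphi'=(P_q-P_p)qP_q/P_p$ is rational on $\mathcal Q$. A relation involving $Yy$ would therefore make $sy$ rational on $\mathcal Q$. This is impossible, since its square $qy^2$ has a simple zero at $(a_{11}^{-1},0)$. Lemma \ref{lem-ind}(b) excludes the other relations.

If $\zeta'\cdot\zeta'\ne0$, (b) follows from (a) and \eqref{eq-curve} on expanding $\nu$ in the basis $\zeta'$, $n\times\zeta$. Otherwise $\xi\cdot\zeta'$ is a nonzero multiple of $r$ or of $p/r$. Then $r$ and $p/r$ are, in some order, nonzero multiples of $\varphi'$ and $p/\varphi'$, and Lemma \ref{lem-ind}(b) applies.
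\end{proof}

\section{The model algebra along the axis}\label{sec-model}

In this section the parameters $a$ are frozen. Let $\mathscr A$ be the algebra generated by $\partial$ and commuting elements $b_0,b_1,\dots$, with $[\partial,b_j]=b_{j+1}$. Give $\partial$ weight $1$ and $b_j$ weight $j+2$. Later $\partial$ will stand for $Z$, and $b_j$ for $(Z^j\beta)T$.

For an $\mathscr A$-module $\mathcal V$, consider on $\mathcal V[[s]]((r))$ the operator
\[\mathsf X=\varphi'(s)+r\partial+r^2b_0\partial_s .\]
Any $F$ can be written as $F|_{s=0}+\varphi'F^\flat$, and so
\begin{equation}\label{eq-div}
F=F|_{s=0}+\mathsf XF^\flat-(r\partial+r^2b_0\partial_s)F^\flat .
\end{equation}
Repeating this with the last term gives $F=\mathsf Xu+\langle F\rangle$ with $\langle F\rangle\in\mathcal V((r))$. Comparing lowest powers of $r$ shows that the decomposition is unique.

Let $\mathscr M$ be the free module on $g_1,\dots,g_4$, of weight $0$, and $h_\pm$, of weight $\pm1$. In imitation of \eqref{eq-w}, set
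\[F=P_p^{-1}\Big(\sum_iW_ig_i+Y(rh_++r^{-1}p\,h_-)\Big),\qquad\langle F\rangle=\sum_kr^k\mathcal E_k .\]
Then $\mathcal E_k\in\mathscr M$ has weight $k$. Our goal is the following.

\begin{theorem}\label{thm-alg}
For each $J\ge0$, the graded module
\[\mathscr N=\mathscr M\Big/\Big(\sum_k\mathscr A\mathcal E_k+\sum_{j>J}b_j\mathscr M\Big)\]
vanishes in all sufficiently large even weights.
\end{theorem}

When $b_0$ is a nonzero constant, $\langle F\rangle$ is essentially the expansion of a Laplace integral at a saddle point. We first show how to pass from one saddle to the others. The idea that the expansion at one saddle encodes the other saddles is familiar from resurgence \cite{BH}.

Let $\mathcal C=\{(p,s):P(p,s^2)=0\}$. By Lemma \ref{lem-conic} this is a smooth connected affine curve, on which $ds/P_p$ is holomorphic and nowhere zero, and
\[ds/P_p=\vartheta\,d\varphi,\qquad\vartheta=(sP_q)^{-1}.\]
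So $\varphi$ has six nondegenerate critical points on $\mathcal C$. One is $c_0=(a_{11}^{-1},0)$. Put $k=1/r$, and let $\cL[A]$ be the asymptotic expansion as $k\to+\infty$ of $\int_{-\epsilon}^{\epsilon}e^{-k^2\varphi}A\,ds$, taken through $c_0$. For a formal series $A$ it is defined term by term.

\begin{lemma}\label{lem-borel}
Let $F_j$, $j\ge0$, be holomorphic on an open subset of $\mathcal C$, with $|F_j|\le C^{j+1}/(2j)!$ locally. Then $\mathcal B=\sum_j\partial_\varphi^j(\vartheta F_j)$ is holomorphic off the critical points. On a compact arc $\Gamma$ avoiding them,
\begin{equation}\label{eq-borel}
\int_\Gamma e^{-k^2\varphi}\sum_jk^{2j}F_j\,\frac{ds}{P_p}=\int_\Gamma e^{-k^2\varphi}\mathcal B\,d\varphi+O(e^{C|k|})\max_{\partial\Gamma}|e^{-k^2\varphi}|,\qquad k\in\C.
\end{equation}
If near $c_0$ the $F_j$ are even in $s$ and $O(s^{2j})$, and $\cL[P_p^{-1}\sum k^{2j}F_j]=0$, then $\mathcal B=0$ near $c_0$.
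\end{lemma}

\begin{proof}
Cauchy's estimates give $|\partial_\varphi^l(\vartheta F_j)|\le C^{j+l+1}l!/(2j)!$. This proves convergence, and \eqref{eq-borel} follows by integrating by parts. Under the last hypotheses each term of $\mathcal B$ is odd in $s$ and $O(1/s)$, so $\mathcal B\,d\varphi=A\,ds$ with $A$ even and holomorphic at $c_0$. Apply \eqref{eq-borel} to $[-\epsilon,\epsilon]$, indented at $0$. We get $\cL[A]=0$, whence $A=0$ by Watson's lemma.
\end{proof}

\begin{lemma}\label{lem-scalar}
Let $\mathcal V=\C$ with $\partial=\mu\ne0$, $b_0=-1$ and $b_j=0$ for $j\ge1$. If $g_i,h_\pm\in\C$ and $\langle F\rangle=0$, then $g_i=h_\pm=0$.
\end{lemma}

\begin{proof}
Here $e^{-k^2\varphi-k\mu s}\mathsf Xu=-k^{-2}\partial_s(e^{-k^2\varphi-k\mu s}u)$, so $\cL[e^{-k\mu s}F]=0$. Put $W=\sum W_ig_i$ and $Y_k=Y(kph_-+k^{-1}h_+)$. The even part of $P_pe^{-k\mu s}F$ is
\begin{equation}\label{eq-even}
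\tfrac12e^{-k\mu s}(W+Y_k)+\tfrac12e^{k\mu s}(W-Y_k)=\sum_jk^{2j}F_j .
\end{equation}
The $F_j$ are polynomials satisfying all the hypotheses of Lemma \ref{lem-borel}. Hence $\mathcal B=0$ near $c_0$, and therefore on all of $\mathcal C$ off the critical points.

Apply \eqref{eq-borel} to a short steepest descent arc through another critical point $c$, indented at $c$. It shows that the integral of \eqref{eq-even} against $e^{-k^2(\varphi-\varphi(c))}ds/P_p$ is $O(e^{-\epsilon|k|^2})$ for $|\arg k|$ small. On the other hand, for holomorphic $A$, Laplace's method gives
\[\int e^{-k^2(\varphi-\varphi(c))\mp k\mu s}A\,\frac{ds}{P_p}=k^{-1}e^{\mp k\mu s(c)}\big(C_cA(c)+O(k^{-1})\big),\qquad C_c\ne0.\]
Let $c$ be a zero of $P_q$, so that $s$, $p$ and $Y$ are nonzero at $c$. Choose $\arg k$ so that one of the two exponentials dominates. The leading coefficients give first $h_-=0$ and then $W(c)=0$. At $c=(a_{55}^{-1},0)$ and at $c_0$ we likewise get $W(c)=0$.

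Thus $W$ vanishes at the four simple zeros of $qP_q$ on $\mathcal Q$. The quotient $W/(qP_q)$ has no poles on the projective conic, so it is constant, and $W=0$ by Lemma \ref{lem-ind}(a). Returning to a zero of $P_q$, we find $h_+=0$.
\end{proof}

For $\mu=0$ there are solutions, by parity: $g=0$ with $h_\pm$ arbitrary. The next lemma says that they cannot be deformed.

\begin{lemma}\label{lem-deform}
Let $\mathcal V$ be a module containing elements $g_i,h_\pm$ and $e\ne0$ such that
\[\partial e=0,\quad b_0e=-e,\quad b_je=0\ \ (j\ge1),\qquad g_i=c_ie,\quad\partial h_\pm=\kappa_\pm e,\quad b_1h_\pm=\iota_\pm e .\]
If $\langle F\rangle=0$, then $c_i=\kappa_\pm=\iota_\pm=0$.
\end{lemma}

\begin{proof}
Put $K=k^2$, and drop the subscript $\pm$ for the moment. For $A(s)$ odd, $U_l=\partial_\varphi^l(A/\varphi')$ is even and regular at $s=0$. Since $\partial(-b_0)^lh=(\kappa-l\iota)e$, we have
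\[\mathsf X\sum_{l\ge0}K^{-l}U_l(-b_0)^lh=Ah+r(\kappa v+\iota K\partial_Kv)e,\qquad v=\sum_{l\ge0}K^{-l}U_l.\]
Now $\partial_s(e^{-K\varphi}v)=-Ke^{-K\varphi}A$, so $\cL[\psi'v]=K\cL[\psi A]$ for every function $\psi(s)$. With $\Theta=\int_0^ss\,d\varphi$ this yields
\[\cL[v]=K\cL[sA],\qquad\cL[\partial_Kv]=\partial_K\cL[v]+\cL[\varphi v]=\cL[(s-K\Theta)A].\]
Take $A=Y/P_p$ for $h_+$ and $A=pY/P_p$ for $h_-$. Modulo the range of $\mathsf X$, this replaces $F$ by a series with values in $\C e$. On such series $\cL\circ\mathsf X=0$. So $\langle F\rangle=0$ gives $\cL[P_p^{-1}(F_0+KF_1+K^2F_2)]=0$, where $W=\sum c_iW_i$ and
\[F_0=W-(\kappa_++\iota_+)sY,\qquad F_1=\iota_+Y\Theta-(\kappa_-+\iota_-)psY,\qquad F_2=\iota_-pY\Theta .\]
By Lemma \ref{lem-borel}, $\vartheta F_0+\partial_\varphi(\vartheta F_1)+\partial_\varphi^2(\vartheta F_2)=0$.

We claim that $\Theta$ is multivalued on $\mathcal C$. The curve has the equation $P_p^2=\Delta(s)$, with $\Delta$ a quartic with simple zeros, and $s\,d\varphi$ is a nonzero multiple of $\sqrt\Delta\,ds$ modulo exact forms. If the latter were exact, we would have $R'\Delta+R\Delta'/2=\Delta$ for a polynomial $R$. Then $\Delta$ would divide $R$, and the degrees would not match.

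Continue our identity along a loop which changes $\Theta$, and subtract. This gives
\[\iota_+\partial_\varphi(\vartheta Y)+\iota_-\partial_\varphi^2(\vartheta pY)=0.\]
At a zero of $P_q$ the two derivatives have poles of exact orders $3$ and $5$, so $\iota_\pm=0$. The pole of order $3$ in the original identity then gives $\kappa_-=0$. What remains is $W=\kappa_+q(P_q-P_p)$, and Lemma \ref{lem-ind}(a) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-alg}]
Let $\mathscr R=\C[b_0,\dots,b_J]$. The quotient $\mathscr N/\sum b_j\mathscr N$ is a finitely generated graded $\C[\partial]$-module. If it were infinite dimensional, it would map onto $\C$ with $\partial=1$. We would obtain scalars $g_i,h_\pm$, not all zero, for which $F$ vanishes on $r=-\varphi'(s)$, contradicting Lemma \ref{lem-ind}(b). So the quotient is finite dimensional, and by the graded Nakayama lemma $\mathscr N$ is finitely generated over $\mathscr R$.

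Let $\mathscr N'$ be the $\mathscr A$-submodule generated by $g_i$, $\partial h_\pm$ and $b_1h_\pm$. Then $\mathscr N/\mathscr N'$ is spanned by the elements $b_0^lh_\pm$, which have odd weight. It therefore suffices to show that $\mathscr N'$ is finite dimensional, that is, that its support as an $\mathscr R$-module is contained in $\{0\}$.

Identify points of $\C^{J+1}$ with polynomials $b(t)=\sum b_jt^j/j!$. The annihilator of $\mathscr N'$ is graded and stable under $[\partial,\cdot]$. So the support is closed and invariant under $b(t)\mapsto c^2b(t_0+ct)$. If it contains some $b\ne0$, it contains the constant $-1$: take $c^2=-1/b(t_0)$ and let $t_0\to\infty$.

In that case $\mathscr N'/(b_0+1,b_1,\dots,b_J)\mathscr N'$ is a nonzero finite dimensional $\mathscr A$-module. It has a one-dimensional quotient $\C e$, with $\partial e=\mu e$. Let $\mathcal V$ be the quotient of $\mathscr N$ by the kernel of $\mathscr N'\to\C e$. In $\mathcal V$ we have $g_i=c_ie$, $\partial h_\pm=\kappa_\pm e$ and $b_1h_\pm=\iota_\pm e$, with constants not all zero. By Lemma \ref{lem-deform}, $\mu\ne0$.

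For $j\ge1$ we have $b_{j+1}h_\pm=[\partial,b_j]h_\pm=\mu b_jh_\pm$. As $b_{J+1}=0$, all $b_j$ with $j\ge1$ act as zero on $\mathcal V$, and $\iota_\pm=0$. Hence $\partial:\mathcal V\to\C e$ is a module map. It carries $(g_i,h_\pm)$ to the nonzero solution $(\mu c_i,\kappa_\pm)$ of $\langle F\rangle=0$, contradicting Lemma \ref{lem-scalar}.
\end{proof}

\section{Operators built from tangent rays}\label{sec-op}

\subsection{The localized transform}
Let $z=(x,y_1,y_2)$ be coordinates centered at $z_0$ such that the level sets of $x$ are strictly convex and oblique to the axis. For $|\lambda|$ small and $1/2\le|\omega|\le2$, let $\gamma_{z,\lambda,\omega}(t)$ be the ray in $\mathcal S$ starting over $z$ with velocity $\lambda\partial_x+\omega\cdot\partial_y$, parametrized as an integral curve of a constant multiple of $X$. For a function $F$ on $\mathcal S$, set
\[IF(z,\lambda,\omega)=\int\chi(t)F(\gamma_{z,\lambda,\omega}(t))\,dt.\]
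Here $\chi$ is supported in $|t|\le t_0$ and equals $1$ for $|t|\le t_0/2$, with $t_0$ small. Fix an arbitrarily small neighborhood $O'$ of $z_0$, and $\chi_0\in C_c^\infty(O')$ equal to $1$ near $z_0$. For $\tau\ge1$ we measure the data by
\[[f]_M=\sup\big\{e^{\tau x}|\partial^\alpha I(wf)(z,0,\omega)|:\ z\in O',\ 1/2\le|\omega|\le2,\ |\alpha|\le M\big\},\]
with derivatives taken in $(z,\lambda,\omega)$. Throughout, $f$ is smooth and supported in a neighborhood $O$ of $z_0$, which we shrink finitely many times, and $u=e^{\tau x}f$.

Let $(\sigma,\eta)$ be dual to $(x,y)$, and put
\[\zeta_x=\sigma+i\tau,\qquad\zeta=\zeta_x\,dx+\eta\cdot dy,\qquad\Lambda=(\sigma^2+\tau^2+|\eta|^2)^{1/2},\qquad\|u\|_m=\|\Lambda^mu\|_{L^2}.\]
We use pseudodifferential operators with large parameter, whose symbols satisfy estimates jointly in $(\sigma,\eta,\tau)$. The classical ones of order $m$ are denoted $\Psi^m$. All operators are properly supported close to $z_0$, and constants are independent of $f$ and of $\tau\ge\tau_0$.

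\begin{definition}
An operator $B$ has \emph{effective order $l$} if for each $m$ there are $C,M$ such that
\[\|Bu\|_m\le C\tau^M[f]_M+C\|u\|_{m+l}.\]
It is \emph{controlled} if this holds for all $l$.
\end{definition}

\subsection{Symbol computation}
Let $F=Ue^{-\tau x}u$ with $U\in C^\infty(\mathcal S)$. Change variables from $z$ to the base point $z'$ of $\gamma_{z,\lambda,\omega}(t)$. The Fourier transform of $e^{\tau x}\chi_0IF(\cdot,\lambda,\omega)$ becomes
\[\int e^{-i(\sigma x'+\eta\cdot y')}u(z')\Big(\int e^{i\Phi}\mathsf a\,dt\Big)dz',\qquad\Phi=t(\lambda\zeta_x+\omega\cdot\eta)+t^2(\alpha\zeta_x+\alpha'\cdot\eta).\]
The inner integral is thus a right symbol. The functions $\alpha,\alpha',\mathsf a$ are smooth in $(z',t,\lambda,\omega)$, and at $t=0$ the amplitude $\mathsf a$ is the value of $U$ in the direction $(\lambda,\omega)$. At $\lambda=0$, convexity gives $\alpha>0$, so $\operatorname{Im}\Phi\ge0$.

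We first treat $|\eta|^2\gtrsim\Lambda$. After rotating $y$, it suffices to consider a narrow sector $|\eta_1|\le\epsilon_0\eta_2$. Take $\omega=(1,\mu)$, and let $\psi(\mu)$ be supported in $|\mu|\le3\epsilon_0$ and equal to $1$ for $|\mu|\le2\epsilon_0$. Let $\theta$ be a cutoff of type $(1/2,0)$ supported in this sector and in $\eta_2^2\ge\Lambda$. Define
\[A_jF=\theta(D)\,\frac{D_{y_2}}{2\pi}\Big(\frac{D_{y_2}}{\Lambda}\Big)^je^{\tau x}\chi_0\int\psi(\mu)\,\partial_\lambda^jIF(z,0,(1,\mu))\,d\mu .\]
Clearly $u\mapsto A_j(wf)$ is controlled. Let $D_\zeta=\Lambda^{-1}(\eta_2\partial_\lambda-\zeta_x\partial_\mu)$. This is the derivative along the complex line $\lambda\zeta_x+\eta_1+\mu\eta_2=0$, which is the curve $\zeta\cdot V=0$.

\begin{lemma}\label{lem-symb}
If $t_0$ and $\epsilon_0$ are small, then $u\mapsto A_j(Ue^{-\tau x}u)$ is pseudodifferential of order $0$ and type $(1/2,0)$, with right symbol
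\[\theta\cdot\big(D_\zeta^jU|_{\lambda=0,\ \mu=-\eta_1/\eta_2}+O(\Lambda/\eta_2^2)\big).\]
Where $\eta_2\gtrsim\Lambda$ and $\theta=1$, the symbol is classical, and $u\mapsto A_j(X(Ue^{-\tau x}u))$ is smoothing.
\end{lemma}

\begin{proof}
Put $\epsilon=\eta_2/\Lambda$, $R=\eta_2^2/\Lambda$ and $t=\epsilon\hat t$. At $\lambda=0$,
\[\Phi/R=\hat t(\mu+\eta_1/\eta_2)+\hat t^2(\alpha\zeta_x/\Lambda+\epsilon\alpha'\cdot\eta/\eta_2).\]
Fix $c>0$ such that $|\partial_\mu(\Phi/R)|\ge|\hat t|/2$ for $|\hat t|\le2c$. Where $|\hat t|\ge c$ we have $\epsilon\le t_0/c$. So if $t_0$ and $\epsilon_0$ are small compared with $c$, then $|\zeta_x|\ge\Lambda/2$ and $|\partial_{\hat t}(\Phi/R)|\gtrsim|\hat t|$ there. Integration by parts in $\hat t$ shows that this region contributes $O(R^{-\infty})$, together with all derivatives in $\lambda$ and in the parameters.

For $|\hat t|\le2c$, both $\Phi_\lambda$ and $\Phi_\mu$ are divisible by $t$. The quotient $\kappa=\epsilon\Phi_\lambda/\Phi_\mu$ is smooth and equals $\zeta_x/\Lambda$ at $t=0$. Integrating by parts in $\mu$, we see that $\epsilon\partial_\lambda$ applied to the integral acts on the amplitude as $\epsilon\partial_\lambda-\partial_\mu\circ\kappa$. At $t=0$ this operator is $D_\zeta$.

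Now set $\lambda=0$. The only critical point is $\hat t=0$, $\mu=-\eta_1/\eta_2$. It is real, the critical value is $0$, and the Hessian determinant is $-1$. Stationary phase \cite[Theorem 7.7.5]{H} gives an expansion in $R^{-1}$, whose leading factor is $2\pi\epsilon/R=2\pi/\eta_2$. The expansion may be differentiated in $(z',\epsilon,\eta_1/\eta_2,\zeta_x/\Lambda)$ and $\log R$. Indeed the resulting derivatives of $\Phi$ are smooth multiples of $\Phi_\mu$, and are removed by integrating by parts in $\mu$. Since $\eta_2\ge\Lambda^{1/2}$, the symbol estimates follow.

Finally, $I\circ X$ is an integral against $\chi'(t)$, whose support contains no critical point.
\end{proof}

The characteristic set is $\Sigma=\Sigma_\perp\cup\Sigma_\parallel$, where
\[\Sigma_\perp=\{\zeta\cdot n=0\},\qquad\Sigma_\parallel=\{\zeta'=0\}.\]
Because the axis is oblique, both sets lie in $\{\tau=0,\ \eta\ne0\}$. In particular the $A_j$ are classical near $\Sigma$.

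\begin{prop}\label{prop-ell}
A classical operator microsupported away from $\Sigma$ is controlled.
\end{prop}

\begin{proof}
Directions with $\lambda=0$ have $p\ne0$, since the axis is not tangent to the level sets. Consider the values of $(z,\zeta/\Lambda,\eta_1/\eta_2)$ away from $\Sigma$, including the limit $\eta/\Lambda=0$, where the line is $\lambda=0$ and corresponds to $\zeta=dx$. By Proposition \ref{prop-inj}(b) and analyticity, the rows $D_\zeta^jw$, $j\ge0$, have no common kernel at any of these values. By compactness, finitely many rows form a uniformly injective matrix. Lemma \ref{lem-symb} then provides a controlled operator with injective symbol in each sector, where $|\eta|^2\ge C_1\Lambda$ with $C_1$ large.

Where $|\eta|^2\le2C_1\Lambda$ we use $\Lambda^{1/2}e^{\tau x}\chi_0I(wf)(z,0,\omega)$ for fixed $\omega$, again cut off in frequency on the left. Substitute $t=\Lambda^{-1/2}\hat t$. The phase satisfies $|\partial_{\hat t}\Phi|\gtrsim|\hat t|$ for large $|\hat t|$, so integration by parts shows that the right symbol is a smooth function of $(z',\Lambda^{-1/2},\Lambda^{-1/2}\eta,\zeta_x/\Lambda)$. Up to $O(\Lambda^{-1/2})$ it is the Gaussian integral
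\[\Big(\frac{\pi\Lambda}{-i\alpha\zeta_x}\Big)^{1/2}\exp\Big(-\frac{i(\omega\cdot\eta)^2}{4\alpha\zeta_x}\Big)\,w|_{(0,\omega)},\]
and the scalar factor is bounded away from zero. By Proposition \ref{prop-inj}(b) with $\zeta=dx$, six suitable values of $\omega$ give an invertible matrix.

In each region we now have a microlocal left parametrix in the calculus of type $(1/2,0)$, and a partition of unity completes the proof.
\end{proof}

\begin{lemma}\label{lem-loj}
There is $\delta>0$ with the following property. Let $B$ be a product of $K$ operators in $\Psi^0$ whose principal symbols vanish on $\Sigma_\parallel$. Then, microlocally near $\Sigma_\parallel$, $B$ has effective order $-\delta K$.
\end{lemma}

\begin{proof}
The rows $D_\zeta^jw$ are real analytic functions of $\zeta/\Lambda$ and of finitely many parameters, namely $a(z)$ and the components of the frame at $z$. By Proposition \ref{prop-inj}(b), near $\Sigma_\parallel$ their $6\times6$ minors vanish simultaneously only where $\epsilon=|\zeta'|/\Lambda=0$. Finitely many minors define the same set locally. By the \L ojasiewicz inequality \cite{BM}, the least singular value of the matrix formed by finitely many rows is therefore at least $c\epsilon^{K_0}$, for some $K_0$.

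Take $\delta$ small. On $\epsilon\ge\Lambda^{-\delta}/2$ this matrix has a left inverse of order $C\delta$ and type $(1-C\delta,C\delta)$, with $C\delta<1/4$. The parametrix construction shows that a cutoff to $\epsilon\ge\Lambda^{-\delta}$ is controlled. On $\epsilon\le2\Lambda^{-\delta}$, the symbol of $B$ is a sum of terms of size $\epsilon^{\max(K-2l,0)}\Lambda^{-l}$, $l\ge0$. So $B$ composed with a cutoff to this region has order $-\delta K$.
\end{proof}

\section{The Carleman estimate}\label{sec-carl}

We may replace $x$ by $x+Cx^2$ without changing its level sets. Since $Zx\ne0$, we can and do assume that $(Z\bar Z+\bar ZZ)x$ is large at $z_0$ compared with $dx$.

\begin{theorem}\label{thm-carl}
Suppose the axis is regular at $z_0$. There are $O$, $C$, $M$ and $\tau_0$ such that
\[\|e^{\tau x}f\|_{-1}\le C\tau^M[f]_M,\qquad f\in C_c^\infty(O;\C^6),\quad\tau\ge\tau_0.\]
\end{theorem}

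As $\|u\|_{-2}\le\tau^{-1}\|u\|_{-1}$, it suffices to prove
\begin{equation}\label{eq-goal}
\|\Pi u\|_{-1}\le C\tau^M[f]_M+C\tau^{-1}\|u\|_{-1}
\end{equation}
for the members $\Pi$ of a microlocal partition of unity. Away from $\Sigma$ this is Proposition \ref{prop-ell}. In this section vector fields are conjugated by $e^{\tau x}$ without a change of notation. Thus $T$ has principal symbol $i\zeta\cdot n$.

\subsection{Frequencies perpendicular to the axis}
Near a point of $\Sigma_\perp$ write $\nu=\Lambda^{-1}(c_1n\times\zeta+c_2\zeta')$. Let $\mathsf J\in\Psi^0$ be an elliptic matrix whose symbol sends $(g,\nu)$ to $(g,c_1,c_2)$. By \eqref{eq-curve} and Proposition \ref{prop-inj}(a), in these variables the matrix with rows $D_\zeta^jw$ is an injective matrix times $\operatorname{diag}(1,\dots,1,\zeta\cdot n/\Lambda)$. Hence $\mathsf D\mathsf J$ has effective order $0$ near this point, where $\mathsf D=\operatorname{diag}(\Lambda,\dots,\Lambda,T)$.

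For $\Pi$ microsupported there and $v=\Lambda^{-1}\mathsf J\Pi u$, this gives $\|\mathsf Dv\|_0\le C\tau^M[f]_M+C\|u\|_{-1}$. For any $v_1$ supported near $z_0$,
\[\operatorname{Re}(Tv_1,v_1)=-\tau\big(dx(n)v_1,v_1\big)+O(\|v_1\|_0^2),\]
and $dx(n)\ne0$. So $\tau\|v\|_0\le C\|\mathsf Dv\|_0$, and \eqref{eq-goal} follows.

\subsection{Frequencies parallel to the axis: the relations}
Let $\mathsf p$ be one of the two rays of $\Sigma_\parallel$ over $z_0$. We work with germs of operators at $\mathsf p$, where $T$ is invertible. Let $\mathfrak m\subset\Psi^0$ consist of the operators whose principal symbols vanish at $\mathsf p$. Operators acting on $u$ are rows with six entries. For two sets of such rows, write $\cF\prec\cF'$ if for every $L$ each element of $\cF$ differs from an element of $\cF'$ by an operator of effective order $-L$ near $\mathsf p$. This relation is transitive, and is preserved by sums and by multiplication on the left.

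We regard $g_i$ and $\nu_\pm$ as the rows which select the components of $u$. Define \emph{generators} and \emph{letters}, with weights as in Section \ref{sec-model}, by
\[g_i,\quad h_\pm=T^{\pm1}\nu_\pm;\qquad\qquad\partial=Z,\quad b_j=(Z^j\beta)T .\]
A \emph{word} is a product of letters followed by one generator. Let
\[\cF_k=\sum_{l\ge0}\Psi^{-l}\{\text{words of weight at most }k+l\},\qquad\cF_k'=\mathfrak m\cF_k+\cF_{k-1}.\]
Letters have order one, so their commutators with $\Psi^m$ lie in $\Psi^m$. A letter of weight $j$ therefore maps $\cF_k$ to $\cF_{k+j}$ and $\cF_k'$ to $\cF_{k+j}'$. Also $\Psi^{-1}\cF_{k+1}\subset\cF_k$, and all rows of order $-1$ lie in $\cF_{-1}$. For $k\ge1$, cancelling letters against $\Psi^{-l}$ shows that $\cF_k$ is generated over $\Psi^0$ by the finitely many words of weight at most $k$.

Since $[Z,T]\in\Psi^0T$, we have $[Z,b_j]-b_{j+1}\in\Psi^0b_j+\Psi^0$. Similarly $[b_i,b_j]\in\Psi^0b_i+\Psi^0b_j$. Thus $\bigoplus\cF_k/\cF_k'$ is an $\mathscr A$-module. In particular $\mathcal E_k$, formed with the parameters $a(z_0)$, defines an element of $\cF_k$ modulo $\cF_k'$.

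\begin{prop}\label{prop-rel}
For each $k$ we have $\mathcal E_k\prec\cF_k'$.
\end{prop}

\begin{proof}
By \eqref{eq-w}, $e^{\tau x}wf$ is a finite sum of terms
\begin{equation}\label{eq-term}
r^mU(z,s)\,T^{-m}Bu,\qquad B\in\cF_m .
\end{equation}
In each term write $U=U|_{s=0}+\varphi'U^\flat$. Subtract $X(r^mU^\flat T^{-m-1}Bu)$, which by Lemma \ref{lem-X} cancels the part containing $\varphi'U^\flat$. We are left with $r^mU|_{s=0}T^{-m}Bu$, minus the following new terms, all again of the form \eqref{eq-term}:
\begin{align*}
r^{m+1}U^\flat\,ZT^{-m-1}B&=r^{m+1}U^\flat\,T^{-m-1}(\partial+\Psi^0)B,\\
r^{m+2}\partial_sU^\flat\,\beta T^{-m-1}B&=r^{m+2}\partial_sU^\flat\,T^{-m-2}(b_0+\Psi^0)B,\\
r^{m-1}pU^\flat\,\bar ZT^{-m-1}B&\in r^{m-1}pU^\flat\,T^{-m+1}\,\mathfrak m\cF_{m-1},\\
r^{m+i}U_i\,T^{-m-1}B&\in r^{m+i}U_i\,T^{-m-i}\,\cF_{m+i-1}\qquad(-3\le i\le1).
\end{align*}
In the third line we used that the symbol of $\bar ZT^{-1}$ vanishes at $\mathsf p$. Modulo the spaces $\cF'$, only the first two lines contribute, and they reproduce the step \eqref{eq-div}.

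Repeat the process on the new terms. After $K$ steps we have, microlocally near $\mathsf p$,
\[e^{\tau x}wf=X(\cdots)+\sum_mr^mR_mu+\sum r^mU\,B'u,\]
with finite sums. The $R_m$ do not depend on $s$, and $T^kR_k\in\mathcal E_k+\cF_k'$ when $K$ is large. Here freezing the coefficients at $z_0$ makes an error in $\mathfrak m\cF_k$. Each $B'$ is a product of $K$ factors from $ZT^{-1}$, $\bar ZT^{-1}$ and $T^{-1}$, so it has effective order $-\delta K$ by Lemma \ref{lem-loj}.

Multiply by $e^{-\tau x}$ and apply $A_j$. The left side is controlled. By Lemma \ref{lem-symb}, the first term on the right is smoothing and the last has effective order $-\delta K$. The middle term becomes $\sum_mA_{jm}R_mu$, where $A_{jm}\in\Psi^0$ has principal symbol $D_\zeta^jr^m$. At $\mathsf p$ the curve $\zeta\cdot V=0$ is the equator, on which $r$ is a local coordinate. For $j$ less than the number of exponents $m$, the matrix $(D_\zeta^jr^m)$ is the Wronskian matrix of distinct powers of $r$, and is invertible. So each $R_m$ has effective order $-\delta K$. As $K$ is arbitrary, the proposition follows.
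\end{proof}

\begin{prop}\label{prop-close}
For each $J$ there is $N\ge J+3$ such that
\begin{equation}\label{eq-close}
\cF_N\prec\cF_{N-1}+\sum_{j>J}\Psi^0b_j\cF_{N-j-2}.
\end{equation}
\end{prop}

\begin{proof}
Take $N$ large and even. By Theorem \ref{thm-alg}, each word of weight $N$ is, modulo $\cF_N'$, a linear combination of products of letters applied to the $\mathcal E_k$ and of words beginning with some $b_j$, $j>J$. Let $\mathbf B$ be the column of words of weight $N$. Proposition \ref{prop-rel} shows that, up to any prescribed effective order, $\mathbf B$ equals $\mathsf M\mathbf B$ plus elements of the right side of \eqref{eq-close}, where $\mathsf M$ is a matrix over $\mathfrak m$. Since $1-\mathsf M$ is elliptic at $\mathsf p$, we can solve for $\mathbf B$.
\end{proof}

\subsection{Layered media}
Suppose (ii) holds. For $j>J$, $b_j$ is a $C^\infty$ combination of $b_0,\dots,b_J$, so \eqref{eq-close} gives $\cF_N\prec\cF_{N-1}$. Let $\mathbf B$ now be the column of all words of weight at most $N-1$. Then there is a matrix $A$ over $\Psi^0$ such that $(Z-A)\mathbf B$ has effective order $-2$ near $\mathsf p$. This first order system is akin to one with regular singularities in the sense of \cite{KO}.

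For $v$ supported near $z_0$ we have the classical estimate
\begin{equation}\label{eq-dbar}
\tau\|v\|_0^2\le C\|Zv\|_0^2 .
\end{equation}
To check it, write $\|Zv\|_0^2=\|Z^*v\|_0^2+([Z^*,Z]v,v)$. In terms of the unconjugated fields, $[Z^*,Z]=[Z,\bar Z]+\tau(Z\bar Z+\bar ZZ)x+O(1)$. By integrability $[Z,\bar Z]$ is a combination of $Z$ and $\bar Z$. Its contribution is thus bounded by $\frac12\|Zv\|_0^2+\frac12\|Z^*v\|_0^2+C_0\tau\|v\|_0^2$, where $C_0$ depends on $x$ only through $dx$. Our choice of $x$ gives \eqref{eq-dbar}.

Let $\Pi$ be a frequency cutoff supported near $\mathsf p$ and equal to $1$ on a smaller conic neighborhood. For $O$ small, $[Z-A,\Pi]$ is microsupported away from $\Sigma$, so it is controlled. Applying \eqref{eq-dbar} to $v=\Pi\mathbf Bu$, and absorbing $Av$ for large $\tau$, we get
\[\|\Pi\mathbf Bu\|_0\le C\tau^M[f]_M+C\|u\|_{-2}.\]
Since $\mathbf B$ contains $g_i$ and $T^{\pm1}\nu_\pm$, this implies \eqref{eq-goal}.

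\subsection{Bracket generating media}
Suppose (i) holds, with brackets of length at most $\ell$. Fix $J$ with $J+3>\ell$. From \eqref{eq-close},
\[\cF_N\prec\cF_{N-1}+\Psi^1\cF_{N-J-3}.\]
Let $\mathcal H_m$ be the sum of the spaces $\Psi^l\cF_i$ with $l\ge0$, $0\le i\le N-1$ and $i+l(J+3)\le m$. Then $Z\mathcal H_m\prec\mathcal H_{m+1}$. All rows of order $0$ lie in $\mathcal H_{J+3}$, and $\mathcal H_m$ has order at most $m/(J+3)+C$. Hence, with $Z^k$ acting on each component of $u$,
\begin{equation}\label{eq-slow}
Z^k\prec\Psi^{\lceil k/(J+3)\rceil+C}\qquad\text{for all }k,
\end{equation}
where $C$ is independent of $k$. Replacing $e_2$ by $-e_2$ gives the same statement for $\bar Z^k$.

Let $\mathcal G_m$ be the $\Psi^0$-span of the products of at most $m$ factors $Z,\bar Z$, applied to the components of $u$. By (i), the row $T^l$ lies in $\mathcal G_{l\ell}$, and so $\Psi^l\subset\mathcal G_{l\ell}$. By \eqref{eq-slow} we can fix $k$ so large that $Z^k,\bar Z^k\prec\mathcal G_{k-1}$. Brackets of length $\ell+1$ are vector fields, so they lie in $\mathcal G_\ell$.

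As in the theory of maximal hypoellipticity \cite{HN}, we now pass to the free nilpotent Lie algebra $\mathfrak g$ of step $\ell$ on $Z,\bar Z$. We claim that the graded module
\[U(\mathfrak g)\big/\big(U(\mathfrak g)Z^k+U(\mathfrak g)\bar Z^k\big)\]
is finite dimensional. Since $\operatorname{ad}Z$ and $\operatorname{ad}\bar Z$ are nilpotent, $Z$ and $\bar Z$ act on it locally nilpotently. The span of the locally nilpotent elements of $\mathfrak g$ is invariant under $e^{t\operatorname{ad}Z}$ and $e^{t\operatorname{ad}\bar Z}$, so it is all of $\mathfrak g$. The Poincar\'e--Birkhoff--Witt theorem, applied to a basis of such elements, proves the claim.

It follows that $\mathcal G_m\prec\mathcal G_{m-1}$ for all $m$ greater than some $m_0$. Therefore $T^{m_0+1}\prec\mathcal G_{m_0}\subset\Psi^{m_0}$. Since $T$ is elliptic at $\mathsf p$, the identity has effective order $-1$ there, which gives \eqref{eq-goal}. This completes the proof of Theorem \ref{thm-carl}.

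\section{Local and global recovery}\label{sec-rec}

Near a point where the two media agree, we describe the second by $f=(g,\nu)$, where $\tilde a=a+g$ and $\tilde n=\pm(n+\nu)/|n+\nu|$ with $\nu\perp n$. On $\mathcal S$,
\begin{equation}\label{eq-taylor}
\tilde G-G=G_p\,wf+O(|f|^2).
\end{equation}

\subsection{Determination at the boundary}
The first step follows a familiar pattern \cite{LSU}.

\begin{lemma}\label{lem-bdry}
Under the hypotheses of Theorem \ref{thm-local}, $f$ vanishes to infinite order on $\partial\Omega$ near $z_0$.
\end{lemma}

\begin{proof}
Let $\mathsf F$ be the Finsler norm dual to $\sqrt G$. Up to a fixed constant factor, $d$ is its distance function, and the variation of $\mathsf F$ is a negative multiple of $wf$. Proposition \ref{prop-inj}(b) with $\zeta=d\rho$ shows that if $wf=0$ in all directions tangent to $\partial\Omega$, then $f=0$.

Letting $z'\to z$ in $d=\tilde d$ gives $\mathsf F=\tilde{\mathsf F}$ on $T\partial\Omega$. By the above, the values of $\mathsf F$ in six suitable tangent directions are local coordinates on the space of parameters. As $f(z_0)=0$, we get $f=0$ on $\partial\Omega$ near $z_0$.

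Suppose $f=\rho^kf_k$ with $k\ge1$, and that $wf_k\ne0$ in some tangent direction at a boundary point $z$. Then $\tilde{\mathsf F}-\mathsf F$ has a strict sign at nearby interior points, in nearby directions. Take $z'\in\partial\Omega$ close to $z$ in this direction. Both rays from $z$ to $z'$ run through the interior, with directions close to it. Measuring the ray of the larger norm with the smaller norm gives $d(z,z')\ne\tilde d(z,z')$, a contradiction. Hence $f_k=0$ on $\partial\Omega$, and we conclude by induction.
\end{proof}

\subsection{From the linear estimate to the nonlinear problem}

\begin{prop}\label{prop-ucp}
Let two media agree on $\{\rho\le0\}$ near $z_0$, where $\{\rho=0\}$ is a smooth surface through $z_0$. Suppose that, for the first medium, this surface is strictly convex and oblique to the axis at $z_0$, and that this medium is anelliptic with regular axis there. Suppose that for each small $t_1>0$, and each ray $\gamma$ with $\gamma(0)$ sufficiently close to a tangent direction at $z_0$, the ray $\tilde\gamma$ of $\tilde G$ with $\tilde\gamma(-t_1)=\gamma(-t_1)$ satisfies $\tilde\gamma(t_1)=\gamma(t_1)$. Then the media agree near $z_0$.
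\end{prop}

\begin{proof}
\emph{The linearization error.} Parametrize $\gamma$ and $\tilde\gamma$ by $H_G$ and $H_{\tilde G}$, and let $\varepsilon(\gamma)$ be the maximum of $|f|+|\nabla f|$ along $\gamma$. Gronwall's inequality gives $\|\gamma-\tilde\gamma\|_{C^1}\le C\varepsilon(\gamma)$. The curve $\tilde\gamma$ is a critical point of the action $\int(\xi\cdot\dot z-\tilde G)\,dt$ with fixed ends. The action equals $2t_1$ on $\tilde\gamma$ and $2t_1-\int_\gamma(\tilde G-G)\,dt$ on $\gamma$. Hence $\int_\gamma(\tilde G-G)\,dt=O(\varepsilon(\gamma)^2)$.

Choose coordinates $y$ on the surface, centered at $z_0$, and take $x=-\rho-\epsilon|y|^2$ with $\epsilon$ small, convexified as in Section \ref{sec-carl}. Its level sets are strictly convex and oblique near $z_0$. If $O'$ and $|\lambda|$ are small, the rays in the definition of $I$ lie in $\{x>0\}$, where $f=0$, for $t_0/2\le|t|\le t_0$. So \eqref{eq-taylor} gives
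\begin{equation}\label{eq-quad}
|I(wf)(z,\lambda,\omega)|\le C\varepsilon(\gamma_{z,\lambda,\omega})^2 .
\end{equation}

Let $O$ and $M$ be as in Theorem \ref{thm-carl}. For small $c_0$, the support of $f$ meets $\{x\ge-3c_0\}$ in a compact subset of $O$. Multiply $f$ by a function of $x$ equal to $1$ for $x\ge-2c_0$ and to $0$ for $x\le-3c_0$, and call the result $f$ again. Then \eqref{eq-quad} remains valid for rays in $\{x\ge-2c_0\}$. Put
\[m(c)=\|f\|_{H^{-1}(\{x>-c\})},\qquad0<c\le c_0 .\]
As $f$ is smooth and vanishes for $x\ge0$, we have $m(c)=O(c^\infty)$.

\emph{Interpolation.} We claim that, uniformly in $c$,
\begin{equation}\label{eq-32}
|\partial^\alpha I(wf)(z,0,\omega)|\le Cm(c)^{3/2}\qquad\text{if }x(z)=-c,\ |\alpha|\le M .
\end{equation}
We may assume that $m=m(c)$ is small. Let $0<\delta\ll1$. Rays whose parameters are within $\delta$ of $(z,0,\omega)$ lie in $\{x\ge-c-C\delta\}$. At a point of this set, test $f$ and $\nabla f$ against a kernel of scale $\delta$ which is supported in $\{x>-c\}$ and reproduces polynomials of high degree. This gives $|f|+|\nabla f|\le C_L(\delta^{-4}m+\delta^L)$ for every $L$.

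By \eqref{eq-quad}, $|I(wf)|\le C_L(\delta^{-8}m^2+\delta^L)$ on this ball of radius $\delta$. All derivatives of $I(wf)$ are bounded, so Taylor's formula gives
\[|\partial^\alpha I(wf)(z,0,\omega)|\le C_L\delta^{-M}(\delta^{-8}m^2+\delta^L).\]
Taking $\delta=m^{1/(2M+16)}$ and $L$ large proves \eqref{eq-32}; if $m=0$, let $\delta\to0$.

\emph{Iteration.} Let
\[S(\tau)=\sup_{0<c\le c_0}e^{-\tau c}m(c)+e^{-\tau c_0}.\]
Then $S(\tau)=O(\tau^{-\infty})$. We bound $[f]_M$ by using \eqref{eq-32} for $-c_0\le x<0$, and the trivial bound for $x<-c_0$; there is no contribution from $x\ge0$. The result is $[f]_M\le CS(2\tau/3)^{3/2}$. By duality, $e^{-\tau c}m(c)\le C\tau\|e^{\tau x}f\|_{-1}$. Theorem \ref{thm-carl} now gives
\[S(\tau)\le C\tau^{M+1}S(2\tau/3)^{3/2}.\]
Hence $S_1(\tau)=C'\tau^{2M+2}S(\tau)$, with $C'$ large, satisfies $S_1(\tau)\le S_1(2\tau/3)^{3/2}$. Choose a large $\tau_1$ with $S_1(\tau_1)\le e^{-1}$. Along the sequence $\tau=(3/2)^j\tau_1$ we obtain $S(\tau)\le e^{-\tau/\tau_1}$. Letting $j\to\infty$ shows that $m(c)=0$ for $c<1/\tau_1$. So $f=0$ near $z_0$.
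\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm-local}]
By Lemma \ref{lem-bdry}, the second medium remains smooth near $z_0$ if we redefine it to equal the first outside $\Omega$. The differential of $d(z,z')$ gives the tangential parts of the covectors at the two ends of the short ray from $z$ to $z'$. Together with $G=1$, these determine the inward and outward covectors. So the short rays of the two media with the same entry covector have the same exit covector and travel time. A ray close to a tangent ray at $z_0$ meets $\Omega$, for small times, in at most one such chord. Proposition \ref{prop-ucp} therefore applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-global}]
The lens data determine $d$ for nearby boundary points. By Lemma \ref{lem-bdry}, the media agree to infinite order on a dense subset of $\partial\Omega$, hence on all of it. We may thus take them equal outside $\Omega$. Suppose that the closure $\mathcal K$ of the set where they differ is not empty. Let $z_0$ maximize $\phi$ on $\mathcal K$, and put $\rho=\phi(z_0)-\phi$.

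Let $\gamma$ be a ray close to one tangent to $\{\rho=0\}$ at $z_0$. At times $\pm t_1$ it lies in $\{\rho<0\}$, and $\phi$ increases away from $\gamma(0)$. Every critical point of $\phi$ along a ray in $\overline\Omega$ is a nondegenerate minimum. So $\phi$ keeps increasing in both directions as long as $\gamma$ stays in $\overline\Omega$. Moreover $\gamma$ leaves $\overline\Omega$ in finite time, since otherwise $\phi$ would be constant on a limiting ray.

Thus the passage of $\gamma$ through $\overline\Omega$ meets $\mathcal K$ only for $|t|<t_1$. If it is nontrivial, the ray $\tilde\gamma$ with the same entry covector agrees with $\gamma$ up to time $-t_1$. By equality of the lens data, it agrees with $\gamma$ again from time $t_1$ on. If $\gamma$ does not enter $\Omega$, it is a ray of both media. Proposition \ref{prop-ucp} shows that the media agree near $z_0$, contradicting $z_0\in\mathcal K$.
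\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-sh}]
By Theorem \ref{thm-local}, the only unknown in $G_{qSH}=a_{66}p+a_{55}q$ is $a_{66}$. The corresponding scalar weight is $w=p/a_{66}$. It does not vanish in directions tangent to the level sets of $x$, because the axis is oblique. Hence Proposition \ref{prop-ell} holds for the $qSH$ rays with $\Sigma$ empty, and gives the estimate of Theorem \ref{thm-carl}. The proofs of Lemma \ref{lem-bdry} and Proposition \ref{prop-ucp} then apply unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} M. V. Berry and C. J. Howls, \emph{Hyperasymptotics for integrals with saddles}, Proc. Roy. Soc. London A 434 (1991).

\bibitem{BM} E. Bierstone and P. D. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988).

\bibitem{HILV} M. V. de Hoop, J. Ilmavirta, M. Lassas and A. V\'arilly-Alvarado, \emph{Reconstruction of anisotropic stiffness tensors from partial data around one polarization}, arXiv:2307.03312.

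\bibitem{HUV} M. V. de Hoop, G. Uhlmann and A. Vasy, \emph{Recovery of material parameters in transversely isotropic media}, Arch. Ration. Mech. Anal. 235 (2020); arXiv:1902.09394.

\bibitem{ES} N. Eptaminitakis and P. Stefanov, \emph{Scattering rigidity for Hamiltonian systems with an application to Finsler geometry}, arXiv:2603.06877.

\bibitem{HN} B. Helffer and J. Nourrigat, \emph{Hypoellipticit\'e maximale pour des op\'erateurs polyn\^omes de champs de vecteurs}, Birkh\"auser, 1985.

\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{KO} M. Kashiwara and T. Oshima, \emph{Systems of differential equations with regular singularities and their boundary value problems}, Ann. of Math. 106 (1977).

\bibitem{LZ} K. Lam and H. Zhou, \emph{Conformal boundary rigidity for simple Finsler metrics}, arXiv:2609.09527.

\bibitem{LSU} M. Lassas, V. Sharafutdinov and G. Uhlmann, \emph{Semiglobal boundary rigidity for Riemannian metrics}, Math. Ann. 325 (2003).

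\bibitem{SU} P. Stefanov and G. Uhlmann, \emph{Linearizing non-linear inverse problems and an application to inverse backscattering}, J. Funct. Anal. 256 (2009).

\bibitem{SUV} P. Stefanov, G. Uhlmann and A. Vasy, \emph{Local and global boundary rigidity and the geodesic X-ray transform in the normal gauge}, Ann. of Math. 194 (2021).

\bibitem{UV} G. Uhlmann and A. Vasy, \emph{The inverse problem for the local geodesic ray transform}, Invent. Math. 205 (2016).

\bibitem{V} A. Vasy, \emph{A semiclassical approach to geometric X-ray transforms in the presence of convexity}, arXiv:2012.14307.

\bibitem{Z1} Y. Zou, \emph{Partial global recovery in the elastic travel time tomography problem for transversely isotropic media}, Ann. Inst. Fourier (2024); arXiv:1910.01052.

\bibitem{Z2} Y. Zou, \emph{Microlocal methods for the elastic travel time tomography problem for transversely isotropic media}, arXiv:2112.14455.

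\end{thebibliography}

\end{document}
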